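\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{On commuting integer matrices and centraliser lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (primary); 11H06, 15A27, 15B36 (secondary)}
\keywords{Commuting matrices, centralisers, lattice packing}

\begin{document}

\begin{abstract}
Let $\mathfrak{C}_d(N)$ count the commuting pairs of $d\times d$ integer matrices whose entries have absolute value at most $N$. We give a short proof of the estimate
\[ N^{10}\ll \mathfrak{C}_3(N)\ll N^{10} \]
of Chapman--Mudgal, using only linear algebra and a comparison of volumes. A variant of the argument shows that $\mathfrak{C}_d(N)$ has order $N^{d^2+1}$ for every $d\geq 2$, a result recently obtained by Luo--Song--Zeng through exponential sums and algebraic geometry.
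\end{abstract}
\maketitle

\section{Introduction}

How often two elements of a group or ring commute is an old question, treated by Erd\H{o}s--Tur\'an \cite{ET1968} for finite groups and by Feit--Fine \cite{FF1960} for matrices over finite fields. Here we consider the set $\Mat_d(\Z,N)$ of $d\times d$ integer matrices with entries in $[-N,N]$, and the quantity
\[ \mathfrak{C}_d(N)=|\{(A,B)\in\Mat_d(\Z,N)^2: AB=BA\}|. \]
The pairs in which $B$ is scalar already give
\begin{equation}\label{eqn1.1}
\mathfrak{C}_d(N)\geq (2N+1)^{d^2+1}.
\end{equation}
Browning--Sawin--Wang \cite{BSW2024} showed that $\mathfrak{C}_d(N)\ll_d N^{d^2+2-2/(d+1)}$, and predicted that the exponent in \eqref{eqn1.1} is the true one. Chapman--Mudgal \cite[Theorem 1.1]{CM2025} settled the case $d=3$. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm1.1}
The estimates $N^{10}\ll\mathfrak{C}_3(N)\ll N^{10}$ hold for all integers $N\geq1$.
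\end{theorem}

The proof in \cite{CM2025} writes out the entries of $AB-BA$, distinguishes five cases according to the rank of a $6\times4$ matrix, and requires a sharp third moment bound for a restricted divisor correlation. We need none of these steps. Modulo scalars, the integer matrices commuting with $A$ form a lattice, and we sort the matrices $A$ according to a shortest vector $C$ of this lattice. Unless $A$ or $C$ is a scalar plus a matrix of rank one, the lattice has rank two and is \emph{determined by $C$}. It therefore supplies $O((N/\|C\|)^4)$ pairs, and summing over all non-zero $C\in\Z^8$ with $\|C\|\ll N$ gives $O(N^8)$. The scalars account for the remaining factor $N^2$, and the exceptions are rare enough to be bounded crudely.

The same tools, combined with an induction on scales, handle all dimensions.

\begin{theorem}\label{thm1.2}
For all integers $d\geq2$ and $N\geq1$, we have
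\[ N^{d^2+1}\ll\mathfrak{C}_d(N)\ll_d N^{d^2+1}. \]
\end{theorem}

For $d\geq4$, this was first proved by Luo--Song--Zeng \cite[Corollary 1.3]{LSZ2026}. They obtain an asymptotic formula with a power-saving error term, which our argument does not recover when $d\geq3$. Their proof, which also yields Theorem \ref{thm1.1}, develops the Fourier-analytic method of \cite{BSW2024}. It uses the Fouvry--Katz stratification theorem, the Lang--Weil estimate and the geometry of the fibres of the commutator map.

Our individual ingredients are standard. Counting integer matrices by way of associated lattices is familiar from work of Katznelson \cite{Ka1994}. The description of $3\times3$ centralisers in \S\ref{sec3} is classical, and it was recently used by Afifurrahman--Wicaksono \cite{AW2026} to count the matrices with a large centraliser, as well as those commuting with one fixed matrix. Shrinking one variable at a time, as we do in \S\ref{sec4}, is modelled on the use of Davenport's shrinking lemma in the circle method \cite[Chapters 12--13]{Da2005}. As far as we know, the two counting arguments below have not previously been applied to $\mathfrak{C}_d(N)$.

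\subsection*{Organisation}
The whole proof of Theorem \ref{thm1.1} is contained in \S\S\ref{sec2}--\ref{sec3}. We prove Theorem \ref{thm1.2} in \S\ref{sec4}. In \S\ref{sec5}, we recover the asymptotic formula for $\mathfrak{C}_2(N)$ from \cite{CM2025} in our notation.

\subsection*{Notation}
Both $Y\ll X$ and $Y=O(X)$ mean that $|Y|\leq cX$ for a constant $c$, which is absolute unless a subscript indicates otherwise. We write $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix. If $\mathcal{S}$ is a set of matrices, then $\mathcal{S}(T)=\{A\in\mathcal{S}:\|A\|\leq T\}$. Throughout, $T\geq1$ is real.

\section{Centraliser lattices}\label{sec2}

Let $V\cong\Z^{d^2-1}$ be the group of $d\times d$ integer matrices $A=(a_{i,j})$ with $a_{d,d}=0$. Its only scalar element is $0$. Given $A\in V$, let $Z(A)$ be the space of complex matrices commuting with $A$, and put $\Lambda_A=Z(A)\cap V$. Since $Z(A)$ is defined by rational linear equations and contains $I$, the lattice $\Lambda_A$ has rank
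\[ k(A)=\dim Z(A)-1. \]
The number of commuting pairs in $V(T)^2$ is
\[ F(T)=\sum_{A\in V(T)}|\Lambda_A(T)|. \]
Replacing $(A,B)$ by $(A-a_{d,d}I,B-b_{d,d}I)$ does not affect commutation, so $\mathfrak{C}_d(N)\leq(2N+1)^2F(2N)$. In view of \eqref{eqn1.1}, our task is to prove that
\begin{equation}\label{eqn2.1}
F(T)\ll_d T^{d^2-1}.
\end{equation}
We use two simple facts.

\begin{lemma}\label{lem2.1}
Let $0<\delta\leq T$. In a real normed space of dimension $k$, a set of points with norms at most $T$ and mutual distances at least $\delta$ has at most $(3T/\delta)^k$ elements. In particular, $|\Lambda_A(T)|\leq(3T)^{k(A)}$.
\end{lemma}

\begin{proof}
The open balls of radius $\delta/2$ about these points are disjoint and lie in a ball of radius $3T/2$. Now compare volumes.
\end{proof}

\begin{lemma}\label{lem2.2}
Suppose that $A\in V$ has an eigenvalue $\lambda$ whose eigenspace has dimension greater than $d/2$. Then $M=A-\lambda I$ is an integer matrix with $\|M\|\leq(d+1)\|A\|$, and $M$ determines $A$.
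\end{lemma}

\begin{proof}
Every Galois conjugate of the algebraic integer $\lambda$ has an eigenspace of the same dimension, and so equals $\lambda$. Thus $\lambda\in\Z$. Moreover, $|\lambda|\leq d\|A\|$ and $A=M-m_{d,d}I$.
\end{proof}

\section{Commuting pairs of \texorpdfstring{$3\times3$}{3 x 3} matrices}\label{sec3}

Let $d=3$. We call a non-zero $A\in V$ \emph{regular} if all its eigenspaces are one-dimensional, and \emph{exceptional} otherwise. Let $\cE$ be the set of exceptional matrices.

If $A$ is regular, then it has a cyclic vector, so $Z(A)=\CC[A]$ and $k(A)=2$. In particular, two commuting regular matrices are polynomials in each other, and so \emph{they have the same centraliser}.

If $A$ is exceptional, then $A-\lambda I$ has rank one for some $\lambda$, and is therefore similar to a non-zero multiple of one of the matrix units $E_{1,1}$, $E_{1,2}$. Both of these have five-dimensional centralisers, so $k(A)=4$. By Lemma \ref{lem2.2}, we may write $A-\lambda I=uv^{\mathsf T}$, where $u,v\in\Z^3\setminus\{0\}$ determine $A$ and satisfy $\|u\|\|v\|\leq4\|A\|$.

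\begin{proof}[Proof of Theorem \ref{thm1.1}]
We must show that $F(T)\ll T^8$. There are $O(j^2)$ vectors in $\Z^3$ of norm $j$, whence
\begin{equation}\label{eqn3.1}
|\cE(T)|\leq\sum_{C\in\cE(T)}\frac{T^2}{\|C\|^2}
\leq 16T^2\bigg(\sum_{\substack{u\in\Z^3\\0<\|u\|\leq4T}}\frac1{\|u\|^2}\bigg)^2\ll T^4.
\end{equation}
As $|\Lambda_A(T)|\ll T^4$ for $A\in\cE$, the exceptional matrices $A$ contribute $O(T^8)$ to $F(T)$. So does $A=0$.

For each regular $A\in V(T)$, choose a shortest non-zero element $C_A$ of $\Lambda_A$. Since $A\in\Lambda_A$, we have $\|C_A\|\leq T$, and Lemma \ref{lem2.1} gives
\begin{equation}\label{eqn3.2}
|\Lambda_A(T)|\ll T^2/\|C_A\|^2.
\end{equation}
Now fix $C$, and suppose that $C=C_A$ for some regular $A\in V(T)$. Every such $A$ lies in $\Lambda_C(T)$. If $C$ is exceptional, then this set has $O(T^4)$ elements. If $C$ is regular, then $\Lambda_C=\Lambda_A$, so the set has $O(T^2/\|C\|^2)$ elements by \eqref{eqn3.2}. Summing \eqref{eqn3.2}, we find that the regular matrices $A$ contribute
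\[
\ll \sum_{C\in\cE(T)}T^4\cdot\frac{T^2}{\|C\|^2}+\sum_{C\in V(T)\setminus\{0\}}\frac{T^4}{\|C\|^4}
\ll T^8+T^4\sum_{1\leq j\leq T}\frac{j^7}{j^4}\ll T^8.
\]
Here we used \eqref{eqn3.1} and the fact that $V\cong\Z^8$ has $O(j^7)$ elements of norm $j$.
\end{proof}

\section{Commuting pairs of \texorpdfstring{$d\times d$}{d x d} matrices}\label{sec4}

Now let $d\geq2$ and $n=d^2-1$. We call a non-zero $A\in V$ \emph{exceptional} if $k(A)\geq n/2$, which agrees with the earlier definition when $d=3$. We again denote the set of these matrices by $\cE$, and we begin by bounding their contribution.

\begin{lemma}\label{lem4.1}
We have $\sum_{A\in\cE(T)}|\Lambda_A(T)|\ll_d T^n$.
\end{lemma}

\begin{proof}
We first recall why there are $O_d((T^d\log2T)^r)$ integer $d\times d$ matrices $M$ of rank $r$ with $\|M\|\ll_d T$; an asymptotic formula is given in \cite{Ka1994}. Every lattice of rank $r$ in $\Z^d$ has a reduced basis $u_1,\dots,u_r$, for which
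\[ \max_i|x_i|\,\|u_i\|\ll_d\|x_1u_1+\dots+x_ru_r\| \qquad (x_1,\dots,x_r\in\Z); \]
see, for instance, \cite[Lemma 1]{HB2002}. Applying this to the lattice generated by the columns of $M$, we obtain $M=\sum_{i=1}^r u_iv_i^{\mathsf T}$, where $u_i,v_i\in\Z^d\setminus\{0\}$ and $\|u_i\|\|v_i\|\ll_d T$. The claim follows, since the number of choices for each pair $(u_i,v_i)$ is
\[ \ll_d\sum_{1\leq j\ll_d T}j^{d-1}(T/j)^d\ll_d T^d\log2T. \]

Let $A\in\cE(T)$, and let $m_{\lambda,j}$ be the number of Jordan blocks of $A$ with eigenvalue $\lambda$ and size at least $j$. These numbers sum to $d$, and Frobenius' formula \cite[Chapter VIII]{Ga1959} states that
\[ \dim Z(A)=\sum_{\lambda}\sum_{j\geq1}m_{\lambda,j}^2. \]
The largest of them, say $m=m_{\lambda,1}$, is the dimension of an eigenspace. Since $d^2/2<\dim Z(A)\leq md$, we have $m>d/2$. The matrix $A-\lambda I$ has rank $r=d-m\geq1$, and the same formula gives $k(A)\leq m^2+r^2-1$. By Lemmas \ref{lem2.1} and \ref{lem2.2}, the matrices $A$ with a given value of $r$ therefore contribute
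\[ \ll_d (T^d\log2T)^r\,T^{m^2+r^2-1}=T^{n-r(2m-d)}(\log2T)^r\ll_d T^n.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Put $K=3^n$. Given $A\in V$, let $P$ be a maximal subset of $\Lambda_A(KT)$ with mutual distances at least $T$. Then $\Lambda_A(KT)\subseteq P+\Lambda_A(T)$, and $|P|\leq(3K)^{k(A)}$ by Lemma \ref{lem2.1}. Hence
\begin{equation}\label{eqn4.1}
|\Lambda_A(KT)|\leq(3K)^{(n-1)/2}|\Lambda_A(T)|\qquad(A\notin\cE\cup\{0\}).
\end{equation}

Let $F(S,T)=F(T,S)$ be the number of commuting pairs in $V(S)\times V(T)$. For $S\leq KT$, we sum \eqref{eqn4.1} over $A\in V(S)$. The omitted matrices contribute $O_d(T^n)$, by Lemma \ref{lem4.1} and the trivial bound for $A=0$. Thus
\[ F(S,KT)\leq(3K)^{(n-1)/2}F(S,T)+O_d(T^n). \]
Using this first with $S=KT$ and then, by symmetry, with $S=T$, we deduce that
\[ F(KT)\leq(3K)^{n-1}F(T)+O_d(T^n)=\tfrac13K^nF(T)+O_d(T^n). \]
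The numbers $x_j=F(K^j)/K^{jn}$ therefore satisfy $x_{j+1}\leq x_j/3+O_d(1)$, and so are bounded in terms of $d$. As $F$ is non-decreasing, this proves \eqref{eqn2.1}.
\end{proof}

\section{Supplementary remarks}\label{sec5}

For completeness, we derive the formula
\begin{equation}\label{eqn5.1}
\mathfrak{C}_2(N)=\frac{10\zeta(2)}{3\zeta(3)}(2N)^5+O(N^4\log N)\qquad(N\geq2)
\end{equation}
of \cite[Theorem 1.2]{CM2025}. We claim no new idea here, since the summation over slopes below is that of \cite{CM2025,LSZ2026}.

When $d=2$, every non-zero $A\in V$ has $k(A)=1$. Fix one representative of each pair $\pm(s,t)$ of coprime integers. Every non-zero commuting pair in $V^2$ is then uniquely of the form $(sX,tX)$ with $X=\left(\begin{smallmatrix}x&y\\z&0\end{smallmatrix}\right)\in V\setminus\{0\}$. The number of $A\in\Mat_2(\Z,N)$ with $A-a_{2,2}I=X$ is $2N+1-|x|$ if $|x|\leq2N$ and $|y|,|z|\leq N$, and is zero otherwise.

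Write $m=\max\{|s|,|t|\}$ and $l=\min\{|s|,|t|\}$. Only $m\leq2N$ can occur, and the contribution of $(s,t)$ to $\mathfrak{C}_2(N)$ is
\begin{multline*}
(2\lfloor N/m\rfloor+1)^2\sum_{|x|\leq2N/m}(2N+1-m|x|)(2N+1-l|x|)-(2N+1)^2\\
=\frac{(2N)^5}{m^3}\Big(1-\frac{l}{3m}\Big)+O\Big(\frac{N^4}{m^2}\Big),
\end{multline*}
on comparing the sum with an integral. For each $m$ there are $4\phi(m)$ representatives $(s,t)$, where $\phi$ is Euler's function, and the symmetry $l\mapsto m-l$ shows that $l/m$ has mean $1/2$ among them. The zero pair contributes $O(N^2)$, and so
\[ \mathfrak{C}_2(N)=\frac{10}{3}(2N)^5\sum_{1\leq m\leq2N}\frac{\phi(m)}{m^3}+O(N^4\log N). \]
The last sum is $\zeta(2)/\zeta(3)+O(1/N)$, which gives \eqref{eqn5.1}.

\end{document}
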